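\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\ii}{{\rm i}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Lip}{\operatorname{Lip}}

\title{A short proof of the non-Gaussian limit\\ for a tracer in a random flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Komorowski and Talarczyk showed that a tracer carried by a weak, slowly
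decorrelating flow from the second Wiener chaos converges, after scaling, to a
process of Rosenblatt type. We derive their theorem, in its full range of
parameters, from one deterministic inequality and one variance computation.
\end{abstract}

\section{Introduction}

The position of a particle carried by a weak random velocity field
$V:\R^{1+d}\times\Omega\to\R^d$ obeys the equation
\begin{equation}\label{ode}
\frac{dx(t)}{dt}=\eps V(t,x(t)),\qquad x(0)=0,
\end{equation}
where $\eps\in(0,1]$ is a small parameter. If $V$ is centered, stationary,
divergence free and mixes fast enough, then $x(t\eps^{-2})$ is asymptotically a
Brownian motion, see \cite{Kh,KP}. Slow decay of correlations changes both the
time scale and the limit. For Gaussian fields with a power law spectrum Fannjiang
and Komorowski \cite{FK1} obtained a fractional Brownian motion with Hurst
exponent $H>1/2$. Komorowski and Talarczyk \cite{KT} then found isotropic fields
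in the second Wiener chaos for which the limit is not Gaussian, and is a relative
of the Rosenblatt process.

In both cases the limit is that of the \emph{frozen path}
$\eps\int_0^tV(s,0)\,ds$, see also \cite{FK2}. The frozen path is easy to handle.
The difficulty lies in comparing it with the trajectory. In \cite{KT} the two are
compared moment by moment. This takes iterated expansions along the trajectory,
stationarity of the Lagrangian velocity, and estimates of conditional expectations
indexed by Feynman diagrams. Moment determinacy of the limit and a proof of
tightness complete the argument. We know of no other proof of the theorem.

Here we compare the two paths for each realization of the field. Let $A(t,x)$ be
the time integral of the rescaled field at a \emph{fixed} point $x$, let $z$ be
the rescaled trajectory and let $y=A(\cdot,0)$ be the frozen path. We use a
seminorm $\cN$ built from sums of squares of increments over dyadic intervals.
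Halving the intervals and applying the Cauchy--Schwarz inequality gives
\begin{equation}\label{key}
\cN(z-y)\le 2\,\cN_R(A)\,\cN(z),
\end{equation}
where $\cN_R$ is the same seminorm, with the increments of $A$ measured by their
Lipschitz constants in a ball of radius $R$ that contains the trajectory. The
increments of $A$ over an interval of length $h$ have variance $O(h^{2H})$, so
their dyadic sums converge when $H>1/2$. In the limit $A$ no longer depends on
$x$. Therefore $\cN_R(A)\to0$, and \eqref{key} forces $z-y\to0$ uniformly. No
expectation is ever computed along the trajectory. Only second moments of the field
are needed, and incompressibility plays no role.

The ingredients have the following origins. The rescaling of the noise, and the
treatment of the frozen path by dominated convergence, are taken from \cite{KT}; we
include their proofs. Inequality \eqref{key} is a variant of Young's estimate
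\cite{Yo}, in the nonlinear form of Catellier and Gubinelli \cite{CG} and Hu and
L\^e \cite{HL}, see the survey \cite{Ga}. The halving argument is the one behind
the sewing lemma \cite{Gu,FP}. Dyadic seminorms such as $\cN$ are of Besov type,
see \cite{LPT}, and Young's theory in Besov spaces is developed in \cite{FS}.
Pathwise estimates were used to prove limit theorems for equations with long range
dependent coefficients by Marty \cite{Ma} and by Gehringer and Li \cite{GL}. The
time integral of the field is treated as a function valued driving path in
\cite{KM,GLS}, where the limits are diffusive. Our contribution is to apply this
point of view to the model of \cite{KT}, in a seminorm for which none of the
general theory is required. We do not have to construct a Young integral, prove
continuity of a solution map, or bound space-time H\"older norms through high
moments.

Section \ref{sec2} describes the model and states the theorem. The deterministic
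estimate is proved in Section \ref{sec3} and the theorem in Section \ref{sec4}.
Section \ref{sec5} is a supplement, in which we obtain the $L^q$ convergence
conjectured in Remark 4.6 of \cite{KT}. All references to \cite{KT} are to its
arXiv version.

\section{Preliminaries and statement of the theorem}\label{sec2}

\subsection{Notation}

We write $B_R$ for the closed ball in $\R^d$ of radius $R$ centered at $0$, and
$\Lip_R F$ for the Lipschitz constant of a function $F$ on $B_R$. For a
multi-index $\mu\in\Z_+^d$ the symbols $|\mu|$, $\mu!$ and $x^\mu$ have their usual
meaning. Given an interval $J=[u,v]$ and a function $f$ of time we let
\[
|J|:=v-u,\qquad t_J:=u,\qquad f_J:=f(v)-f(u).
\]
The $L^2$ norm of a deterministic kernel is denoted by $\|\cdot\|$, and the $L^p$
norm of a random vector by $\|\cdot\|_{L^p}$. Constants $C$ may change from one
occurrence to the next. They depend only on $d$, on the data $a,r,\alpha,\beta$
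introduced below, and on the parameters shown in parentheses.

\subsection{White noise and double integrals}

Let $W_1,\ldots,W_d$ be independent space-time white noises in the spectral
representation. In other words, they are isonormal Gaussian processes over the real
Hilbert space $L^2_{(s)}$ of those $h\in L^2(\R^{1+d};\mathbb C)$ for which
$h(s,-k)=\overline{h(s,k)}$. Put $\Gamma_{j,j'}(k):=\delta_{j,j'}-k_jk_{j'}/|k|^2$.
For $f\in L^2(\R^{2(1+d)};\mathbb C)$ define a random vector $Y(f)$ by the double
Wiener--It\^o integrals
\[
Y_j(f):=\sum_{j'=1}^d\int_{\R^{2(1+d)}} f(s,k,s',k')\,\Gamma_{j,j'}(k+k')\,
W_{j'}(ds,dk)W_{j'}(ds',dk'),\quad j=1,\ldots,d.
\]
It is real if the substitution $(k,k')\mapsto(-k,-k')$ turns $f$ into $\bar f$, as
it does for all the kernels below. The map $Y$ is linear. The second moment of a
double integral is at most twice the squared $L^2$ norm of its kernel, see Section
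1.1.2 of \cite{Nu}, so
\begin{equation}\label{iso}
\|Y(f)\|_{L^2}\le C\|f\|.
\end{equation}
With a function $h\ge0$ on $\R^{1+d}$, a time $t$ and an interval $J$ we associate
the kernels
\[
Q_th(s,k,s',k'):=h(t-s,k)\,h(t-s',k'),\qquad Q_Jh:=\int_JQ_th\,dt .
\]

\subsection{Velocity field}\label{sec:field}

Fix $\alpha<1$ and $\beta>0$. Let $a:[0,\infty)\to[0,\infty)$ be continuous, with
$a_0:=a(0)>0$ and with support in $[0,\kappa/2]$ for some $\kappa<\infty$. Let
$r:(0,\infty)\to(0,\infty)$ be continuous and such that
\begin{equation}\label{r}
c\,\xi^{2\beta}\le r(\xi)\le C\xi^{2\beta}\quad(\xi>0),\qquad
\lim_{\xi\to0}\xi^{-2\beta}r(\xi)=r_0,
\end{equation}
with $c,r_0>0$. The field of \cite{KT} is
\begin{equation}\label{V}
V(t,x):=Y\big(e^{\ii(k+k')\cdot x}Q_t\varphi\big),\qquad
\varphi(s,k):=\ind_{\{s\ge0\}}
\frac{\sqrt{r(|k|)a(|k|)}}{|k|^{(d+\alpha-1)/2}}\,e^{-r(|k|)s/2}.
\end{equation}
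It is well defined, because $\|\varphi\|^2=\int a(|k|)|k|^{1-d-\alpha}dk<\infty$,
and it is stationary in $(t,x)$. We work with a jointly measurable version that is
smooth in $x$, see Section \ref{sec:taylor}. Almost surely, two such versions agree
for almost every $t$ and all $x$, so they give the same trajectory.

\subsection{Statement of the theorem}

Let $x(t)$ be the solution of \eqref{ode}, understood in the integral form. For
$\alpha+\beta>1$ put
\[
\delta:=\frac{\beta}{\alpha+2\beta-1},\qquad
H:=\frac1{2\delta}=1-\frac{1-\alpha}{2\beta}\in\Big(\frac12,1\Big),\qquad
x_\eps(t):=x(t\eps^{-2\delta}),
\]
and
\[
\varphi_\infty(s,k):=\ind_{\{s\ge0\}}\sqrt{a_0r_0}\,
|k|^{\beta-(d+\alpha-1)/2}\,e^{-r_0|k|^{2\beta}s/2}.
\]

\begin{thm}[Theorem 2.3 of \cite{KT}]\label{main}
Let $V$ be as in Section \ref{sec:field}, with $\alpha<1$ and $\alpha+\beta>1$. As
$\eps\to0$, the law of $x_\eps$ on $C([0,\infty);\R^d)$ converges weakly to the law
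of
\begin{equation}\label{X}
X(t):=Y\big(Q_{[0,t]}\varphi_\infty\big),\qquad t\ge0 .
\end{equation}
\end{thm}

The proof occupies Sections \ref{sec3} and \ref{sec4}.

\begin{remark}
In \cite{KT} the time integral in \eqref{X} is written outside the stochastic one.
Since $\varphi_\infty\notin L^2$, that formula is to be read as \eqref{X}. Lemma
\ref{lem} below shows that $X$ is well defined and that $\E|X_J|^2\le C|J|^{2H}$.
As $2H>1$, Kolmogorov's criterion provides a continuous version, which we use
throughout.
\end{remark}

\begin{remark}
All we use about the matrix $\Gamma$ is that it is real, even, bounded and
homogeneous of degree zero. The proof thus covers compressible fields too. If
$\Gamma$ is replaced by the identity, the limit is exactly the $d$-dimensional
Rosenblatt process, by Proposition 2.6 of \cite{KT}.
\end{remark}

The formulation of the theorem takes for granted, as in \cite{KT}, that the
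trajectory exists for all times. The next result confirms this and also gives the
convergence of all moments. It is proved in Section \ref{sec5}.

\begin{proposition}\label{prop:Lq}
Under the hypotheses of Theorem \ref{main}, the solution of \eqref{ode} is almost
surely global. The copies $z_T$ of $x_\eps$, $T=\eps^{-\delta/\beta}$, defined in
\eqref{zT} below satisfy
\[
\lim_{T\to\infty}\E\sup_{0\le t\le S}|z_T(t)-X(t)|^q=0\qquad\text{for all }S,q>0.
\]
\end{proposition}

\section{An interlude on dyadic sums}\label{sec3}

This section is deterministic. Fix $S>0$ and let $\cD_n$ be the partition of $[0,S]$
into $2^n$ intervals of equal length. For $f:[0,S]\to\R^d$ define the seminorms
\begin{equation}\label{N}
\sigma_n(f):=\Big(\sum_{J\in\cD_n}|f_J|^2\Big)^{1/2},\qquad
\cN(f):=\sum_{n\ge0}(n+1)\,\sigma_n(f).
\end{equation}
If $t/S$ is a dyadic rational, then $[0,t]$ is a union of non-overlapping intervals,
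at most one from each $\cD_n$. Hence
\begin{equation}\label{sup}
\sup_{[0,S]}|f|\le\cN(f)\qquad\text{if $f$ is continuous and }f(0)=0 .
\end{equation}

Let $b:[0,S]\times\R^d\to\R^d$ be measurable in $t$, continuous in $x$, and such
that
\begin{equation}\label{cara}
\int_0^S\big(|b(t,0)|+\Lip_Rb(t,\cdot)\big)^2dt<\infty\qquad\text{for every }R>0.
\end{equation}
By the Cauchy--Lipschitz theorem the equation $z(t)=\int_0^tb(s,z(s))\,ds$ has a
unique maximal solution. Put
\[
A(t,x):=\int_0^tb(s,x)\,ds,\qquad y(t):=A(t,0).
\]
The increment $A_J=\int_Jb(s,\cdot)\,ds$ is a function of $x$. We define
$\sigma_{n,R}(A)$ and $\cN_R(A)$ by \eqref{N}, with $\Lip_RA_J$ in place of $|f_J|$.

\begin{proposition}\label{prop:det}
If $\cN(y)\le R/2$ and $\cN_R(A)\le1/4$, then $z$ exists on $[0,S]$, stays in $B_R$,
and
\[
\sup_{[0,S]}|z-y|\le2R\,\cN_R(A).
\]
\end{proposition}

\begin{proof}
Replace $b(t,x)$ by $b(t,\pi x)$, where $\pi$ is the nearest point projection onto
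$B_R$. This changes neither $y$ nor $\cN_R(A)$. It is enough to treat the new field,
because a solution of the new equation that stays in $B_R$ also solves the old one.
Since $\pi$ is $1$-Lipschitz, $\Lip_RA_J$ is now a global Lipschitz constant of
$A_J$. By \eqref{cara}, $z$ now exists on $[0,S]$ and $\dot z\in L^2[0,S]$. In
particular $\sigma_n(z)^2\le 2^{-n}S\int_0^S|\dot z|^2dt$, so that $\cN(z)<\infty$.

For $J\in\cD_n$ and $m\ge n$ consider the Riemann sum
\[
\Sigma_m(J):=\sum_{K\in\cD_m,\;K\subset J}A_K\big(z(t_K)\big).
\]
By \eqref{cara} and the uniform continuity of $z$ we have $\Sigma_m(J)\to z_J$ as
$m\to\infty$. Thus
\begin{equation}\label{tele}
z_J-y_J=\big[A_J(z(t_J))-A_J(0)\big]
+\sum_{m>n}\big[\Sigma_m(J)-\Sigma_{m-1}(J)\big].
\end{equation}
By \eqref{sup}, the first bracket has norm at most $(\Lip_RA_J)\,\cN(z)$. When
$K\in\cD_{m-1}$ is split into its left half $K'$ and its right half $K''$, the
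Riemann sum changes by
\[
A_{K''}\big(z(t_{K''})\big)-A_{K''}\big(z(t_{K'})\big),
\]
which has norm at most $(\Lip_RA_{K''})\,|z_{K'}|$. The Cauchy--Schwarz inequality
therefore gives
\[
\sum_{J\in\cD_n}|\Sigma_m(J)-\Sigma_{m-1}(J)|\le\sigma_{m,R}(A)\,\sigma_m(z),
\qquad m>n.
\]
Take the $\ell^2$ norm of \eqref{tele} over $J\in\cD_n$. As the $\ell^2$ norm is
bounded by the $\ell^1$ norm,
\[
\sigma_n(z-y)\le\sigma_{n,R}(A)\,\cN(z)+\sum_{m>n}\sigma_{m,R}(A)\,\sigma_m(z).
\]
Multiplying by $n+1$ and summing over $n$ we arrive at \eqref{key}:
\[
\cN(z-y)\le\cN_R(A)\,\cN(z)+\sum_{m\ge1}(m+1)^2\sigma_{m,R}(A)\,\sigma_m(z)
\le2\,\cN_R(A)\,\cN(z).
\]
The hypotheses now yield $\cN(z)\le\cN(y)+\cN(z-y)\le R/2+\cN(z)/2$. Since $\cN(z)$
is finite, it follows that $\cN(z)\le R$, and then $\cN(z-y)\le2R\,\cN_R(A)$. It
remains to apply \eqref{sup}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec4}

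\subsection{Main steps of the proof}

We rescale the field, expand it in powers of $x$, and check the hypotheses of
Proposition \ref{prop:det}. The one computation this requires is carried out in
Section \ref{sec:lem}.

\subsubsection{Rescaling}

Let $T:=\eps^{-\delta/\beta}\ge1$. Then $\eps^{-2\delta}=T^{2\beta}$ and
$\eps^{1-2\delta}=T^{1-\alpha}$, so $x_\eps$ is the trajectory of the field
$T^{1-\alpha}V(T^{2\beta}t,x)$. The operator
$Uh(s,k):=T^{\beta-d/2}h(T^{2\beta}s,k/T)$ is an isometry of $L^2_{(s)}$ onto itself,
and $\Gamma$ is homogeneous of degree zero. Applying $U\otimes U$ to all the kernels
$f$ thus preserves the joint law of the vectors $Y(f)$. Consequently, the field
$T^{1-\alpha}V(T^{2\beta}t,x)$ has the same law as
\begin{equation}\label{bT}
b_T(t,x):=Y\big(e^{\ii(k+k')\cdot x/T}Q_t\varphi_T\big),
\end{equation}
where $\varphi_T:=T^{(1-\alpha)/2}U\varphi$, that is,
\[
\varphi_T(s,k)=\ind_{\{s\ge0\}}
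\frac{\sqrt{r_T(|k|)a(|k|/T)}}{|k|^{(d+\alpha-1)/2}}\,e^{-r_T(|k|)s/2},
\qquad r_T(\xi):=T^{2\beta}r(\xi/T).
\]
Hence $x_\eps$ has the same law as the solution of
\begin{equation}\label{zT}
z_T(t)=\int_0^tb_T(s,z_T(s))\,ds .
\end{equation}
The theorem will follow once we show that, for every $S>0$,
\begin{equation}\label{goal}
\sup_{[0,S]}|z_T-X|\to0\quad\text{in probability, as }T\to\infty.
\end{equation}
Here and below such a supremum is set equal to $+\infty$ if $z_T$ fails to exist on
all of $[0,S]$.

\subsubsection{Expansion in the spatial variable}\label{sec:taylor}

For $\mu\in\Z_+^d$ let
\[
m_T^\mu(k,k'):=\Big(\frac{\ii(k+k')}{T}\Big)^{\mu},\qquad
b_T^\mu(t):=Y\big(m_T^\mu\,Q_t\varphi_T\big).
\]
Because $a$ vanishes outside $[0,\kappa/2]$,
\begin{equation}\label{m}
|m_T^\mu|\le\kappa^{|\mu|}\qquad\text{wherever }Q_t\varphi_T\ne0 .
\end{equation}
By \eqref{iso} we get $\|b_T^\mu(t)\|_{L^2}\le C(T)\kappa^{|\mu|}$. Translations are
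continuous in $L^2$, so the processes $b_T^\mu$ are mean square continuous, and we
take them measurable. Expanding the exponential in \eqref{bT} gives
\begin{equation}\label{taylor}
b_T(t,x)=\sum_\mu b_T^\mu(t)\frac{x^\mu}{\mu!}.
\end{equation}
For $R\ge1$ the supremum and the Lipschitz constant of $x^\mu/\mu!$ on $B_R$ are both
at most
\begin{equation}\label{w}
w_\mu:=\frac{(2R)^{|\mu|}}{\mu!},\qquad\text{and}\qquad
\sum_\mu w_\mu\kappa^{|\mu|}=e^{2dR\kappa}<\infty .
\end{equation}
The sum $\sum_\mu w_\mu(\int_0^S|b_T^\mu|^2dt)^{1/2}$ has finite mean, so almost
surely it is finite for all $R$ and $S$. Therefore \eqref{taylor}, set to zero on a
null set of times, defines a version of $b_T$ that is smooth in $x$ and satisfies
\eqref{cara}. For $T=1$ this is the version of $V$ mentioned in Section
\ref{sec:field}. We may also integrate term by term:
\begin{equation}\label{AT}
A_T(t,x):=\int_0^tb_T(s,x)\,ds=\sum_\mu y_T^\mu(t)\frac{x^\mu}{\mu!},\qquad
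y_T^\mu(t):=\int_0^tb_T^\mu(s)\,ds .
\end{equation}
The frozen path is $y_T^0$. The next lemma says that it is the only coefficient to
survive in the limit. Put $X^0:=X$, and $X^\mu:=0$ for $\mu\ne0$.

\begin{lemma}\label{lem}
For every $\mu\in\Z_+^d$ and every bounded interval $J\subset[0,\infty)$,
\[
\sup_{T\ge1}\|(y_T^\mu)_J\|_{L^2}\le C\kappa^{|\mu|}|J|^H,\qquad
\lim_{T\to\infty}\|(y_T^\mu-X^\mu)_J\|_{L^2}=0 .
\]
In particular $\|X_J\|_{L^2}\le C|J|^H$.
\end{lemma}

\subsubsection{End of the proof}

Fix $S>0$ and $R\ge1$. The term $\mu=0$ of \eqref{AT} does not contribute to the
Lipschitz constants, so
\begin{equation}\label{eta}
\eta_T:=\cN(y_T^0-X)+\cN_R(A_T)
\le\sum_\mu\sum_{n\ge0}w_\mu\,(n+1)\,\sigma_n(y_T^\mu-X^\mu).
\end{equation}
Jensen's inequality gives
\[
\E\,\sigma_n(y_T^\mu-X^\mu)\le
\Big(\sum_{J\in\cD_n}\|(y_T^\mu-X^\mu)_J\|_{L^2}^2\Big)^{1/2}.
\]
By Lemma \ref{lem}, the right hand side tends to $0$ for fixed $\mu$ and $n$, and it
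never exceeds $C\kappa^{|\mu|}S^H2^{-n(H-1/2)}$. In view of \eqref{w} and $H>1/2$,
dominated convergence for the double series in \eqref{eta} yields $\E\eta_T\to0$.
The same bound shows that $\E\,\cN(X)<\infty$.

On the event $\{\cN(X)\le R/4,\ \eta_T\le1/4\}$ we have $\cN(y_T^0)\le R/2$ and
$\cN_R(A_T)\le1/4$. On this event Proposition \ref{prop:det} and \eqref{sup} give
\[
\sup_{[0,S]}|z_T-X|\le2R\,\cN_R(A_T)+\cN(y_T^0-X)\le2R\,\eta_T .
\]
Hence, for every $\theta>0$,
\[
\limsup_{T\to\infty}\bbP\Big(\sup_{[0,S]}|z_T-X|>\theta\Big)
\le\bbP\big(\cN(X)>R/4\big).
\]
Letting $R\to\infty$ we obtain \eqref{goal}, and with it Theorem \ref{main}.\qed

\subsection{Proof of Lemma \ref{lem}}\label{sec:lem}

The bounds in \eqref{r} hold for $r_T$ with the same constants, and
$r_T(\xi)\to r_0\xi^{2\beta}$. As $a$ is bounded and continuous, we have
$\varphi_T\to\varphi_\infty$ pointwise for $k\neq0$, and
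\begin{equation}\label{g}
\varphi_T\le Cg,\qquad\text{where}\quad
g(s,k):=\ind_{\{s\ge0\}}|k|^{\beta-(d+\alpha-1)/2}e^{-c|k|^{2\beta}s/2}.
\end{equation}
For $t\ne t'$, integration in $s$ followed by a dilation in $k$ gives
\[
\int_{\R^{1+d}} g(t-s,k)\,g(t'-s,k)\,ds\,dk
=\frac1c\int_{\R^d}\frac{e^{-c|k|^{2\beta}|t-t'|/2}}{|k|^{d+\alpha-1}}\,dk
=C|t-t'|^{H-1}.
\]
The integral converges because $\alpha<1$, and the exponent is
$(\alpha-1)/(2\beta)=H-1$. By Tonelli's theorem and $H>1/2$,
\begin{equation}\label{var}
\|Q_Jg\|^2=C\int_J\int_J|t-t'|^{2H-2}\,dt\,dt'=C|J|^{2H}.
\end{equation}
The bounded linear map $Y$ commutes with integration in $t$, so
$(y_T^\mu)_J=Y(m_T^\mu Q_J\varphi_T)$. By \eqref{m} and \eqref{g},
\begin{equation}\label{dom}
|m_T^\mu\,Q_J\varphi_T|\le C\kappa^{|\mu|}Q_Jg .
\end{equation}
Together with \eqref{iso} and \eqref{var} this proves the first assertion.

Since $Q_Jg$ is finite almost everywhere, dominated convergence in $t$ shows that
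$Q_J\varphi_T\to Q_J\varphi_\infty$ almost everywhere. Moreover $m_T^0=1$, while
$m_T^\mu\to0$ pointwise for $\mu\ne0$. By \eqref{var} and \eqref{dom}, the kernels
$m_T^\mu Q_J\varphi_T$ thus converge in $L^2$, to $Q_J\varphi_\infty$ if $\mu=0$ and
to $0$ otherwise. The second assertion follows from \eqref{iso}.\qed

\section{Proof of Proposition \ref{prop:Lq}}\label{sec5}

We apply Proposition \ref{prop:det} on short time intervals. Only in this section do
we need the equivalence of moments in the second chaos, see Theorem 3.50 of
\cite{Ja}: for $p\ge2$ one has $\|Y(f)\|_{L^p}\le C(p)\|Y(f)\|_{L^2}$. It shows that
the bounds of Lemma \ref{lem} hold in $L^p$. By Minkowski's inequality in $L^{p/2}$,
the seminorms taken over an interval $[0,h]$ then satisfy
$\|\sigma_n(y_T^\mu)\|_{L^p}\le C(p)\kappa^{|\mu|}h^H2^{-n(H-1/2)}$, and likewise for
$X$. Summing over $n$ and $\mu$ as in \eqref{eta}, we get
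\begin{equation}\label{Lp}
\big\|\cN(X)+\cN(y_T^0)+\cN_\rho(A_T)\big\|_{L^p}\le C(p)\,h^H,\qquad
\rho:=1+\sqrt d,\quad T\ge1.
\end{equation}

Divide $[0,S]$ into $M$ intervals of length $h=S/M$. For such an interval $I$ and
$v\in\Z^d$, let $\Xi(I,v)$ be the quantity $\cN(y)+\rho\,\cN_\rho(A)$ computed over
$[0,h]$ for the shifted field $b_T(t_I+\cdot,v+\cdot)$. By the stationarity of $b_T$
and \eqref{Lp},
\[
\bbP\big(\Xi(I,v)>1/2\big)\le C(p,S)\,M^{-pH}.
\]
Suppose that $\Xi(I,v)\le1/2$ and $|u-v|\le\sqrt d$. The frozen path of the field
$b_T(t_I+\cdot,u+\cdot)$ has seminorm at most
$\cN(y)+\sqrt d\,\cN_\rho(A)\le1/2$. Also $u+B_1\subset v+B_\rho$ and
$\cN_\rho(A)\le1/4$. So Proposition \ref{prop:det} applies to this field with $R=1$.
A trajectory that is at $u$ at time $t_I$ therefore exists throughout $I$ and stays
in $u+B_1$.

If $\Xi(I,v)\le1/2$ for all $M$ intervals $I$ and all $v\in\Z^d\cap B_{M+\sqrt d}$,
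then induction over the intervals shows that $z_T$ exists on $[0,S]$ and stays in
$B_M$. A union bound gives
\[
\bbP\Big(\sup_{[0,S]}|z_T|>M\Big)\le C(p,S)\,M^{d+1-pH},\qquad M\in\mathbb N,\ T\ge1 .
\]
Since $p$ is arbitrary, $z_T$, and hence $x_\eps$, is almost surely global, and every
moment of $\sup_{[0,S]}|z_T|$ is bounded uniformly in $T$. By \eqref{sup} and
\eqref{Lp}, all moments of $\sup_{[0,S]}|X|$ are finite. The variables
$\sup_{[0,S]}|z_T-X|^q$, $T\ge1$, are thus uniformly integrable, and \eqref{goal}
completes the proof.\qed

\end{document}
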